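\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\cL}{\mathcal L}
\begin{document}
\title{The Navier--Stokes Equations in a Pipe and a Viscous Non-Local Riccati Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note describes all the singularities that occur in an infinite dimensional family of solutions of the unforced Navier--Stokes equations
\begin{equation}
\partial_t{\mathbf u}+{\mathbf u}\cdot\nabla{\mathbf u}+\nabla P=\nu\Delta{\mathbf u},\qquad\nabla\cdot{\mathbf u}=0\label{ns}
\end{equation}
in the pipe $r\le1$, with ${\mathbf u}=0$ on the wall. The solutions have infinite energy. They are the axisymmetric members of the class of Gibbon, Fokas and Doering (\cite{gfd}),
$$
{\mathbf u}=u_r(r,t)\,e_r+u_\theta(r,t)\,e_\theta+z\gamma(r,t)\,e_z .
$$
For $\nu=0$ and a periodic cross section, Constantin (\cite{c}) integrated the equation for $\gamma$ on characteristics. He proved that $\gamma$ can blow up and that its minimum never diverges alone. Ohkitani and Gibbon (\cite{og}, see also \cite{o}) found numerical evidence that the singularity survives viscosity. The exact integration does not survive, and in the analogous problem in a plane channel viscosity removes all singularities (\cite{co}). We show that in the pipe viscosity removes none of them and creates new ones, and that all the viscous singularities have the same explicit form.

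Let $D$ be the unit disc. The pressure is $P=P_0(r,t)-\frac12I(t)z^2$, and the axial component of (\ref{ns}) reads
\begin{equation}
\partial_t\gamma+u_r\partial_r\gamma=-\gamma^2+I(t)+\nu\Delta\gamma,\qquad
u_r=-\frac1r\int_0^r\gamma(r',t)\,r'dr' .\label{ric}
\end{equation}
The no-slip condition requires $\gamma(1,t)=0$ and $\int_D\gamma\,dx=0$, and this determines
\begin{equation}
I(t)=\frac2\pi\int_D\gamma^2dx-2\nu\,\partial_r\gamma(1,t).\label{I}
\end{equation}
The swirl $u_\theta$ solves a linear parabolic equation and the radial equation gives $P_0$. Neither acts on $\gamma$. We consider all smooth data that satisfy the no-slip condition, that is,
$$
\gamma_0=-w_0(r^2),\qquad w_0\in C^\infty[0,1],\qquad w_0(1)=\int_0^1w_0\,ds=0 .
$$
We denote by $T=T_\nu\le\infty$ the maximal time of existence, and we put
$$
B=4\nu+\|w_0\|_{C^2[0,1]}.
$$
The sign $\sim$ means that the ratio tends to one.

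\begin{thm}
Let $\nu>0$ and let $\gamma$ be any solution of (\ref{ric}, \ref{I}) with such data.

(i) For every $\epsilon>0$ there is a constant $C_\epsilon$, depending on $\epsilon$ alone, such that if $\|\gamma(\cdot,t)\|_\infty\ge C_\epsilon B$ at a time $t<T$, then $T<\infty$ and
$$
|(T-t)\gamma(0,t)+1|\le\epsilon .
$$
Thus global solutions are bounded by an absolute constant times $B$. The time $T\in(0,\infty]$ is continuous in $w_0$ for the $C^2$ norm, so every blow up is stable within the family.

(ii) Suppose $T<\infty$ and let $L=\log\frac1{T-t}$. Then, as $t\to T$,
\begin{equation}
\gamma(r,t)=\mu(t)-F(t)\,e^{-\beta(t)r^2}+O(L^{-2})\label{profile}
\end{equation}
uniformly for $r\le r_0$, for each $r_0<1$, where
$$
F\sim\frac1{T-t},\qquad\beta\sim L,\qquad\mu\sim\frac1{(T-t)L}.
$$
The blow up is always two-sided:
$$
\min_D\gamma\sim-\frac1{T-t},\qquad\max_D\gamma\sim\frac1{(T-t)L}.
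$$
\end{thm}

The second result compares $T_\nu$ with the blow up time $T_0$ of the Euler solution with the same datum. The latter is given by Constantin's formula, recalled in Section 4. It is finite exactly when the minimum of $\gamma_0$ is attained only on the axis and $\partial_r^2\gamma_0(0)>0$.

\begin{thm}
(i) For every datum, $T_\nu\to T_0$ as $\nu\to0$.

(ii) Suppose that the minimum of $\gamma_0$ is attained only on the axis and that
$$
\gamma_0(r)=\gamma_0(0)+br^4+O(r^6),\qquad b>0 .
$$
Then the Euler solution is smooth for all time, and its $\gamma$ is bounded. Nevertheless the Navier--Stokes solution blows up for every small $\nu>0$, and
$$
T_\nu\sim\frac{\pi^2}{2b}\log\frac1\nu\qquad(\nu\to0).
$$
\end{thm}

For example, $\gamma_0=-1+4r^2-3r^4$ has $T_0<\infty$, and $\gamma_0=-1+9r^4-8r^6$ falls under (ii). By scaling, large multiples of either datum blow up at any given viscosity.

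In the variable $r^2$ the inviscid equation is the Proudman--Johnson equation, studied in (\cite{cisy}, \cite{ss}). For that equation Collot, Ibrahim and Lin (\cite{cil}) proved that a profile of the form (\ref{profile}), with the logarithmic scale, is stable under small perturbations. Collot, Prange and Tan (\cite{cpt}) proved the stability of the cosine steady state that we meet in Section 4. Explicit singular Euler solutions of the present form in the whole space are given in (\cite{gms}). Viscous singularities in the whole space, driven by a linear strain field, are studied in (\cite{mmp}, \cite{m}). Particular finite energy singularities of the Euler and Navier--Stokes equations have been announced in 2026; see (\cite{abc}) and the survey (\cite{ngs}). The results here have a different character. They are confined to an axisymmetric, infinite energy family, but within it Theorem 1 covers every datum and every viscosity, with no assumption of closeness to a profile.

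Our substitute for the integration on characteristics is a lower bound for the second derivative in $r^2$ of $\log(\mu-\gamma)$, where $\mu(t)$ solves a Riccati equation. The bound is in the spirit of the inequality of Li and Yau (\cite{ly}), and it is uniform in $\nu$ in spite of the boundary layer. Its starting point, (\ref{semi}) below, adapts the maximum principle of Chen and Okamoto (\cite{co}).

\section{Convexity}

The map $\gamma\mapsto-u_r\partial_r\gamma-\gamma^2+I$ is a continuous polynomial from radial functions in $C^1(\overline D)$ to $L^4(D)$, of size at most $C_\nu(1+\|\gamma\|_\infty)\|\gamma\|_{C^1}$. The theory of semilinear parabolic equations (\cite{l}, Chapter 7) therefore gives a unique solution $\gamma\in C([0,T);W^{2,4}(D))$ vanishing on the wall. It depends continuously on the datum, and it continues as long as $\|\gamma\|_\infty$ is bounded. Its mean stays zero by (\ref{I}). By the Schauder estimates it is smooth for $t>0$, and away from the wall its space derivatives are continuous up to $t=0$.

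We put $s=r^2$, $\kappa=4\nu$, $w(s,t)=-\gamma$, and
$$
U=\int_0^sw,\qquad q=-w_s,\qquad p=w_{ss},\qquad E=\int_0^1w^2,
$$
$$
\cL_jg=g_t+Ug_s-\kappa(sg_{ss}+jg_s).
$$
Equation (\ref{ric}) and its first two derivatives become
\begin{equation}
\cL_1w=w^2-I,\qquad\cL_2q=wq,\qquad\cL_3p=q^2,\label{eqs}
\end{equation}
with $I=2E-\kappa q(1,t)$. At the wall $w=U=0$, and the first equation gives
\begin{equation}
\kappa\,p(1,t)=2E\ge0\qquad(t>0).\label{wall}
\end{equation}
On the axis, $M=w(0,t)$ and $Q=q(0,t)$ obey
\begin{equation}
M'=M^2-I-\kappa Q,\qquad Q'=MQ-2\kappa\,p(0,t).\label{axis}
\end{equation}
The problem is invariant under $w\mapsto B^{-1}w(s,t/B)$, $\kappa\mapsto\kappa/B$. So we assume from now on that
$$
\kappa\le1,\qquad|w_0|,\ |w_0'|,\ |w_0''|\le1 .
$$
In the first two sections $C$ denotes absolute constants.

The operators $\cL_j$, $j=1,2,3$, obey the comparison principle with no condition at $s=0$, because $U=0$ and $g_s\le0$ at a maximum located there. The function $p$ may be discontinuous at the corner $s=1$, $t=0$, but it is continuous in time with values in $L^2$, and this is enough. Indeed, suppose that $g\le0$ at $t=0$ and at $s=1$, and that $\cL_3g\le0$ where $g>0$. Multiplying by $s^2g_+$ gives $\frac d{dt}\int s^2g_+^2\le3\|w\|_\infty\int s^2g_+^2$, so $g\le0$. Taking $g=-p-1$ we obtain
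\begin{equation}
p\ge-1 .\label{semi}
\end{equation}

We list some consequences. Because $w(1)=\int_0^1w=0$, we have
$$
q(1)=-\int_0^1\sigma^2p\,d\sigma,\qquad
w(s)=\int_0^1\left[(\sigma-s)_+-\sigma^2(1-s)\right]p(\sigma)\,d\sigma .
$$
The absolute value of the last kernel is at most $\sigma(1-\sigma)$, its value at $s=0$. Since $|p|\le p+2$ and $q_s\le1$, it follows that
\begin{equation}
\|w\|_\infty\le M+\tfrac13,\qquad q(1)\le\tfrac13,\qquad q(1)-1\le q(s)\le Q+s.\label{c1}
\end{equation}
In particular $I\ge-\frac13$. Taylor's formula at $s$, evaluated at $1$ and at $0$, gives
\begin{equation}
(1-s)q\ge w-\tfrac12,\qquad sq\le M-w+\tfrac12 .\label{c2}
\end{equation}
So $w\le\frac12$ wherever $q<0$. The convexity of $w+s^2/2$ gives
\begin{equation}
\int_0^1|q|\le C(\|w\|_\infty+1),\qquad\max_{[\sigma,1]}w\le w(\sigma)_++\tfrac18(1-\sigma)^2.\label{c3}
\end{equation}
Finally $U(0)=U(1)=U_s(1)=0$, so $U(s)=\frac16s(1-s)^2p(\xi)$ for some $\xi$, and $U\ge-1$.

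We now define $\mu(t)$ and $\phi(t)$ by
$$
\mu'=I+2-\mu^2,\qquad\mu(0)=2,\qquad\phi=\exp\int_0^t\mu .
$$
Because $I\ge-\frac13$, the function $\mu$ exists on $[0,T)$ and $\mu\ge1$. The function $f=w+\mu$ has mean $\mu$ and solves
\begin{equation}
\cL_1f=(w-\mu)f+2,\qquad\hbox{that is,}\qquad\cL_1(\phi^2f)=\phi^2(f^2+2).\label{f}
\end{equation}
By the minimum principle, $f\ge\phi^{-2}$. We set
$$
k=\frac qf,\qquad n=fk_s=\frac{q^2}f-p,\qquad F=f(0,t),\qquad\beta=k(0,t).
$$

\begin{prop}
The following inequalities hold up to time $T$:
\begin{equation}
p\ge\frac{q_+^2}f-2,\label{harnack}
\end{equation}
\begin{equation}
\kappa\beta(t)\le\max_{[0,t]}\mu,\qquad k\le3\phi .\label{k}
\end{equation}
\end{prop}

\noindent{\bf Proof.} We have $\cL_3q=wq+\kappa p$ and $\cL_3f=(w-\mu)f+2+2\kappa q$. The chain rule gives
$$
\cL_3\frac{q^2}f=2k\,\cL_3q-k^2\cL_3f-\frac{2\kappa s}f(q_s-kf_s)^2 ,
$$
and $q_s-kf_s=n$. Subtracting $\cL_3p=q^2$ we find
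\begin{equation}
\cL_3n=-2k^2-2\kappa kn-\frac{2\kappa s}f\,n^2 .\label{n}
\end{equation}
Let $g=q_+^2/f-p-2$. Then $g\le0$ initially, and $g<0$ at the wall by (\ref{wall}, \ref{c1}). Where $g>0$ we have $q>0$, by (\ref{semi}), and $n=g+2>0$. So $\cL_3g\le0$ there. This proves (\ref{harnack}).

From (\ref{axis}, \ref{f}) and $p(0,t)=\beta^2F-n(0,t)$ we get
\begin{equation}
\beta'=\mu\beta-\kappa\beta^2+\frac2F\left(\kappa\,n(0,t)-\beta\right).\label{beta}
\end{equation}
When $\beta\ge2$ the last term is not positive. Since $\beta(0)\le1$ and $\mu(0)=2$, we obtain the first inequality in (\ref{k}), and also $\beta\le2\phi$. On an interval where $k>0$,
$$
\left(k^2-4/f\right)_s=2k(n-2)/f\le0 .
$$
At the left end of a maximal such interval $k$ equals $0$ or $\beta$. Hence $k_+^2\le\beta_+^2+4/f\le8\phi^2$. \hfill$\Box$

\medskip
The next estimate is all that we need to know about the boundary layer.

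\begin{prop}
If $|w|\le\Lambda$ for $t\le t_1$, with $\Lambda\ge1$, then for $t\le t_1$
\begin{equation}
-q(1,t)\le8\kappa^{-1/2}\Lambda^{3/2},\qquad|I-2E|\le8\kappa^{1/2}\Lambda^{3/2}.\label{shear}
\end{equation}
\end{prop}

\noindent{\bf Proof.} Let $S=\max_{[0,t_1]}w_s(1,t)_+$ and define $\delta\le\frac12$ by $\delta^{-2}=4\Lambda/\kappa+S/\Lambda$. For $y=(1-s)/\delta\in[0,1]$ put $\underline w=-\Lambda(2y-y^2)$. On this interval $U\le\Lambda\delta$ and $s\ge\frac12$, so
$$
\cL_1\underline w\le2\Lambda^2-\kappa\Lambda\delta^{-2}=-2\Lambda^2-\kappa S\le\cL_1w .
$$
Also $\underline w\le w$ initially and at both ends, with equality at the wall. Therefore $\underline w\le w$ and $S\le2\Lambda/\delta$. This says that $S^2\le16\Lambda^3/\kappa+4\Lambda S$, and (\ref{shear}) follows. \hfill$\Box$

\section{Blow up}

The main step is to show that a solution cannot become large without concentrating.

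\begin{prop}
For every $\epsilon>0$ there is $\Lambda_\epsilon$, depending on $\epsilon$ alone, such that if $\Lambda\ge\Lambda_\epsilon$ and $|w|\le\Lambda$ for $t\le t_1$, then $\mu(t_1)\le\epsilon\Lambda$.
\end{prop}

\noindent{\bf Proof.} Let $\Lambda\ge1$. On $[0,t_1]$ we have, by (\ref{shear}),
\begin{equation}
\mu'=2E-\mu^2+O(\Lambda^{3/2}),\qquad\mu\le4\Lambda,\qquad E=\int wf\le\Lambda\mu .\label{mu}
\end{equation}
By (\ref{c1}, \ref{c2}, \ref{shear}) we have $\kappa s|q|\le C\Lambda^{3/2}$. Multiplying the equation of $w$ by $w$ and using (\ref{c3}), we get
\begin{equation}
E'=3\int w^3-2\kappa\int sq^2=3\int w^3+O(\Lambda^{5/2}).\label{E}
\end{equation}
Integration by parts gives
$$
\int U^2p=\int w^3,\qquad\int Uq=E,\qquad2\int Uqw=\int w^3 .
$$
Let $a=2E/\mu\in[0,2\Lambda]$ and $\chi=a-w$. By (\ref{harnack}),
$$
U^2p\ge\frac{(Uq_+)^2}f-2\Lambda^2\ge2Uq_+\chi-f\chi^2-2\Lambda^2 .
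$$
Where $q<0$ we have $-\frac12\le\chi\le3\Lambda$ and $-1\le U\le\Lambda$, so $U\chi\ge-3\Lambda$. Hence $\int Uq_+\chi\ge\int Uq\chi-C\Lambda^2$, and
$$
\int w^3\ge\left(2aE-\int w^3\right)-\left(\mu a^2+\mu E-2aE+\int w^3\right)-C\Lambda^2 .
$$
With (\ref{E}) and the value of $a$, this is
\begin{equation}
E'\ge\frac{4E^2}\mu-\mu E-C\Lambda^{5/2}.\label{key}
\end{equation}

Suppose that the proposition fails for a sequence of solutions, with arbitrary $\kappa\le1$ and with $\Lambda\to\infty$. From (\ref{mu}), $\epsilon\Lambda<\mu(t_1)\le C\Lambda^{1/2}e^{2\Lambda t_1}$, so $\Lambda t_1\to\infty$. By (\ref{mu}, \ref{E}) the functions
$$
\Lambda^{-1}\mu(t_1+\theta/\Lambda),\qquad\Lambda^{-2}E(t_1+\theta/\Lambda)
$$
are uniformly bounded and uniformly Lipschitz in $\theta$. A subsequence converges locally uniformly on $(-\infty,0]$ to functions $m$, $e$ with $m(0)\ge\epsilon$, $0\le e\le m$ and $m'=2e-m^2$. In particular $m'\le2m$, so $m>0$ everywhere, and (\ref{key}) gives $e'\ge4e^2/m-me$. In terms of $R=e/m^2$,
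$$
(1/m)'=1-2R,\qquad R'\ge mR .
$$
So $R$ is nondecreasing. If it were below $\frac12$ somewhere, $1/m$ would be negative in the far past. Hence $\frac12\le R\le R(0)$. The first relation now shows that $1/m$ grows at most linearly as $\theta\to-\infty$, so $\int_{-\infty}^0m=\infty$. The second shows that $\int_{-\infty}^0m\le\log(2R(0))$. This is a contradiction. \hfill$\Box$

\medskip
We prove Theorem 1 (i). Let $\epsilon\le\frac1{10}$, and call $t$ a record time if $M(t)=\max_{[0,t]}M$. Consider a record time at which $M$ exceeds a large constant $A_\epsilon$, and take $\Lambda=M+1$. By (\ref{c1}) and Proposition 3, $\mu\le\epsilon\Lambda$ on $[0,t]$. Then (\ref{c2}, \ref{k}, \ref{shear}, \ref{mu}) give
$$
0\le\kappa Q=\kappa\beta F\le2\epsilon\Lambda^2,\qquad|I|\le2\epsilon\Lambda^2+8\Lambda^{3/2},
$$
and therefore, by (\ref{axis}),
\begin{equation}
|M'-M^2|\le5\epsilon M^2 .\label{M}
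\end{equation}
In particular $M'>0$. The first time at which $M=2A_\epsilon$ is a record time, so all later times are record times, and (\ref{M}) holds from then on. It follows that $T<\infty$, that $M\to\infty$, and that $|1/M-(T-t)|\le5\epsilon(T-t)$ whenever $M\ge2A_\epsilon$. Up to renaming $\epsilon$, this is the asserted estimate. It implies the universal bound
\begin{equation}
\|w(\cdot,t)\|_\infty\le C+\frac2{T-t}.\label{univ}
\end{equation}

The lower semicontinuity of $T$ is part of the local theory. If $T<\infty$, then $M(t)$ is as large as we please for $t$ close to $T$. The same holds at that time for nearby data, and (\ref{univ}) forces their solutions to blow up soon afterwards. This gives the upper semicontinuity.

\section{The profile}

We prove Theorem 1 (ii). We fix a solution with $T<\infty$, work on $[T/2,T)$, and let constants depend on the solution. Put $\rho=T-t$. From Section 2 we know that
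$$
F\sim M\sim1/\rho,\qquad M'\sim M^2,\qquad\mu=o(1/\rho).
$$
So $\phi=O(\rho^{-\epsilon})$ for every $\epsilon>0$, and every power of $\phi$ is integrable in time.

We show first that $n$ is bounded away from the wall. For $\ell\le1$ let $Y_\ell=\rho+(\ell-s)^2/48$. Using $U\ge-1$ we find that on $[0,\ell]$, for $j,m\in\{2,3\}$,
$$
\cL_jY_\ell^{-m}\ge m\left(1-\frac{2+6+16}{48}\right)Y_\ell^{-m-1}\ge Y_\ell^{-m-1}.
$$
Where $q<0$ we have $\cL_2(-q)\le\frac12(-q)$, and at the wall $-q\le C\rho^{-2}$ by (\ref{shear}). Comparison with $Ce^tY_1^{-2}$ gives $q_-\le CY_1^{-2}$. Next, by (\ref{f}) and $q\le3\phi f$,
$$
\cL_3(p-9\phi^2f)=q^2-9\phi^2f^2-18\phi^2(1+\kappa q)\le2q_-^2+81\phi^4 ,
$$
and at the wall $p\le C\rho^{-2}$ by (\ref{wall}). Comparison gives
$$
p-9\phi^2f\le CY_1^{-3}+81\int_0^t\phi^4 .
$$
Now fix $\ell<1$ and recall that $\phi^2f\ge1$. On $[0,\ell]$ we have obtained $|k|\le C\phi^2$ and $|p|\le C\phi^2f$, hence $|n|\le C\phi^4f\le C\rho^{-2}$. Equation (\ref{n}) then yields $|\cL_3n|\le C\phi^4(1+|n|)$. We compare $\pm n$ with $C'Y_\ell^{-2}\exp(2C\int_0^t\phi^4)$, where $C'$ is large, and conclude that $n$ is bounded on compact subsets of $[0,\ell)$. Since $\ell$ was arbitrary, for each $\ell<1$ there is $N>0$ such that
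$$
|n|\le N\qquad\hbox{on }[0,\ell]\times[T/2,T).
$$

By (\ref{c2}), $\beta\ge\frac12$ near $T$. By (\ref{semi}), $f\ge F(1-\beta s)-\frac12$. Integrating over $[0,1/(2\beta)]$ we get $\mu\ge(F-1)/(4\beta)$. Together with $\mu=o(F)$, $\beta\le3\phi$ and (\ref{beta}), this shows that
\begin{equation}
\beta\to\infty,\qquad F/\beta=O(\mu),\qquad F^{1/2}=o(\mu),\qquad\beta'=\mu\beta+O(\phi^2).\label{rough}
\end{equation}

Let $[0,s_1]$ be the largest interval in $[0,\ell]$ on which $f\ge4N/\beta^2$. As long as $k>0$ we have $|(k^2)_s|=2k|n|/f\le2N(1/f)_s$, so on this interval
$$
|k^2-\beta^2|\le2N/f\le\beta^2/2 .
$$
Thus $k$ stays above $\beta/\sqrt2$, and $|k-\beta|\le2N/(\beta f)\le3N\beta^{-2}(1/f)_s$. Since $k=-(\log f)_s$, integration gives $|\log(f/F)+\beta s|\le3N/(\beta^2f)\le\frac34$. Therefore
\begin{equation}
|f-Fe^{-\beta s}|\le6N\beta^{-2}\qquad\hbox{on }[0,s_1].\label{gauss}
\end{equation}
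If $s_1<\ell$, then $Fe^{-\beta s_1}\le10N\beta^{-2}$. So (\ref{gauss}) holds at every $s\le\ell$ for which $Fe^{-\beta s}>10N\beta^{-2}$.

In particular, for fixed $\xi$ and $t$ near $T$, it holds for $s\le\xi/\beta$. For $s\ge\xi/\beta$ we then have $f\le(e^{-\xi}+o(1))F$ by (\ref{c3}). Hence
$$
\int_0^{\xi/\beta}f^2=(1-e^{-2\xi}+o(1))\frac{F^2}{2\beta},\qquad\int_{\xi/\beta}^1f^2\le(e^{-\xi}+o(1))F\mu .
$$
Letting $\xi\to\infty$, and using $E=\int f^2-\mu^2$ and (\ref{mu}, \ref{rough}), we obtain
$$
\mu'=F^2/\beta+o(F\mu).
$$
Consequently $F'=M'+\mu'\sim F^2$, and $\Theta=\mu\beta/F$ obeys
$$
\Theta'=F\left[1-(1+o(1))\Theta\right].
$$
Because $\int^TF\,dt=\infty$, this forces $\Theta\to1$. Then $\beta'\sim1/\rho$ by (\ref{rough}), so $\beta\sim L$ and $\mu\sim1/(\rho L)$.

Now $Fe^{-\beta\ell}=\rho^{\ell-1+o(1)}\to\infty$. So (\ref{gauss}) holds on all of $[0,\ell]$, and since $\gamma=\mu-f$ this is (\ref{profile}). The statement on the minimum follows from (\ref{c1}). The statement on the maximum follows because $\gamma<\mu$ everywhere and $f(\frac12,t)=o(\mu)$.

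\section{Small viscosity}

We begin with Constantin's integration (\cite{c}), in the generality that we need. By an inviscid solution on a time interval $J$ we mean a locally Lipschitz function $v$ on $(0,1)\times J$, of zero mean and bounded on compact time intervals, that satisfies
$$
v_t+Vv_s=v^2-2\int_0^1v^2,\qquad V=\int_0^sv,
$$
almost everywhere. Let $0$ be the initial time and put $h=\sup v(\cdot,0)-v(\cdot,0)$.

The flow $X(\alpha,t)$ of $V$ is a bi-Lipschitz map of $[0,1]$ onto itself. The Riccati equation holds on almost every characteristic, hence by continuity on all those with $0<\alpha<1$. So $\lambda=1/X_\alpha=\exp(-\int_0^tv(X,t')dt')$ solves the linear equation $\lambda_{tt}=2\lambda\int v^2$, with $\lambda=1$ and $\lambda_t=-v(\alpha,0)$ initially. Let $\lambda_0$ be the solution with initial slope $-\sup v(\cdot,0)$. It is a limit of the functions $\lambda(\alpha,\cdot)$, which are bounded away from zero, so it is positive. Then $\lambda=\lambda_0(1+\tau h)$ with $\tau=\int_0^t\lambda_0^{-2}$, and the condition $\int X_\alpha\,d\alpha=1$ gives
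\begin{equation}
\lambda_0=G(\tau):=\int_0^1\frac{d\alpha}{1+\tau h(\alpha)},\qquad t=\int_0^\tau G^2,\label{time}
\end{equation}
\begin{equation}
X_\alpha=\frac1{G(1+\tau h)},\qquad v(X,t)=-\frac{G'}{G^3}-\frac h{G^2(1+\tau h)}.\label{formula}
\end{equation}
So the solution is unique, and it cannot reach the time $T_0=\int_0^\infty G^2d\tau$. For the smooth datum $w_0$ these formulas define a smooth solution on $[0,T_0)$, which we call $\overline w$.

If $h\ge c\alpha$ with $c>0$, then $G=O(\tau^{-1}\log\tau)$ and $T_0<\infty$. If $h$ is smooth and $h=h'=0$ at some point, then $G\ge c\tau^{-1/2}$ for large $\tau$ and $T_0=\infty$. A nonzero $w_0$ cannot have its maximum at the wall, so this gives the criterion stated before Theorem 2.

Suppose next that
\begin{equation}
h\ge c\alpha^2,\qquad|h-b\alpha^2|\le C\alpha^3 .\label{class}
\end{equation}
Since $G\le1$, we have $\tau\ge t$. Substitute $\alpha=\xi/\sqrt{b\tau}$ and let $t\to\infty$. Dominated convergence gives
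$$
G\sim\frac\pi{2\sqrt{b\tau}},\qquad-\tau G'\sim\frac G2,\qquad X\to\frac2\pi\arctan\xi,\qquad v\to\frac{2b}{\pi^2}\,\frac{1-\xi^2}{1+\xi^2}.
$$
Thus $v$ stays bounded, and
\begin{equation}
v(s,t)\to W(s)=M_*\cos\pi s,\qquad M_*=2b/\pi^2,\label{cos}
\end{equation}
uniformly for $s\le\ell$, for each $\ell<1$. The argument applies equally to a sequence of data, so the convergence is uniform over all data that satisfy (\ref{class}) with the same constants.

We will use the following compactness. Let $\kappa\to0$, and suppose that $|w|\le\Lambda$ on time intervals that start at $0$. By (\ref{c2}), $w_s$ is bounded on compact subsets of $(0,1)$. By (\ref{shear}), $I-2E\to0$, and the equation bounds $w_t$ in $W^{-1,\infty}_{loc}(0,1)$. So any sequence of time translates of $w$ has a subsequence that converges locally uniformly to an inviscid solution.

\medskip
We prove Theorem 2 (i). Suppose that $T_\nu\to T'\le\infty$ along a sequence. By (\ref{c1}, \ref{c2}) we have $Q\ge-1$, so
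\begin{equation}
M'\le M^2-I+\kappa\le M^2+2 .\label{upper}
\end{equation}
Hence $T'>0$. By (\ref{univ}) and compactness, $w$ converges to an inviscid solution on $[0,T')$. So $T'\le T_0$ and the limit is $\overline w$. The first inequality in (\ref{upper}) then gives $\limsup M(t)\le\overline w(0,t)$ for every $t<T'$. If $T'<T_0$, this bound is uniform in $t$, and the second inequality keeps $M$ finite for a fixed time beyond $T'$, which is absurd. So $T'=T_0$.

\medskip
We turn to Theorem 2 (ii). The mechanism is in the second equation of (\ref{axis}): viscosity creates a slope $Q$ of order $\kappa$, which then grows like $e^{M_*t}$. The datum satisfies (\ref{class}), so $\overline w$ is global and bounded and tends to $W$. At each time its maximum is at $s=0$ and is positive. We can therefore fix $\ell\in(0,\frac14)$ and $c>0$ such that $\ell^2\le M_*$ and
$$
w_0'\le0,\qquad\overline w\ge2c\qquad\hbox{for }s\le3\ell,\ t\ge0 .
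$$
Let $\eta\le\min(c,1)$ be a small positive number, independent of $\kappa$, to be fixed below. Let $t_1$ be the largest time not exceeding $(\log\kappa)^2$ such that
\begin{equation}
|Q|\le\eta,\qquad\max_{[0,1-\ell]}|w-\overline w|\le\eta\qquad\hbox{for }t\le t_1 .\label{boot}
\end{equation}
On $[0,t_1]$ we have $|w|\le\Lambda$ for a fixed $\Lambda$, by (\ref{c1}), so $t_1<T_\nu$. Also $M\ge c$, and $U\ge cs$ for $s\le3\ell$. By (\ref{c1}, \ref{c2}), $w$ is uniformly Lipschitz on $[0,1-\ell]$, so the compactness extends to the axis. From now on $o(1)$ refers to $\kappa\to0$.

We claim that, with $K=\max(1,3/c,\|w_0'''\|_\infty)$,
\begin{equation}
|p+2b|\le Ks+\int_0^tQ^2+o(1)\qquad\hbox{on }[0,\ell]\times[0,t_1].\label{p}
\end{equation}
By (\ref{c1}, \ref{shear}) we have $q^2\le C/\kappa$. Then (\ref{eqs}, \ref{wall}) give $p\le C(1+t)/\kappa$. So $|q|$ and $|p+2b|$ are below $\kappa^{-2}$ for small $\kappa$. The function
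$$
H_\sigma=\kappa^{-2}\exp\left(\kappa^{-1/2}(s-\sigma)+(\Lambda+4)t\right)
$$
satisfies $\cL_jH_\sigma\ge\Lambda H_\sigma$ for $s\le3\ell$ and $j=2,3$. For small $\kappa$ it is at most $\kappa$ when $s\le\sigma-\ell$ and $t\le t_1$. Comparison on $[0,3\ell]$ gives $q\ge-H_{3\ell}$. So on $[0,2\ell]$ we have $-\kappa\le q\le Q+s$, and hence $q^2\le Q^2+3s+\kappa$. On this interval
$$
\Pi=K(s+4\kappa t)+\int_0^tQ^2+H_{2\ell}
$$
satisfies $\cL_3\Pi\ge K\kappa+Kcs+Q^2\ge q^2$. Comparison gives $|p+2b|\le\Pi$, and (\ref{p}) follows.

As long as $\int_0^tQ^2\le b/2$, we have $b\le-p(0,t)\le3b$ for small $\kappa$. Since $Q(0)=0$, (\ref{axis}) then gives
\begin{equation}
Q(t)=2\kappa\int_0^t|p(0,t')|\exp\left(\int_{t'}^tM\right)dt',\qquad Q'\ge cQ,\qquad\int_0^tQ^2\le\frac{Q^2}{2c}.\label{Q}
\end{equation}
We require $\eta^2<bc$. Then (\ref{Q}) persists up to $t_1$, and because $c\le M\le\Lambda$,
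\begin{equation}
\log Q(t)=\log\kappa+\int_0^tM+O(1)\qquad(1\le t\le t_1).\label{logQ}
\end{equation}
In particular $t_1=O(|\log\kappa|)$, so one of the inequalities (\ref{boot}) is an equality at $t_1$.

Let $s_0=\min(\ell,b/K)$. By (\ref{p}), $p\le-b/4$ on $[0,s_0]$, so $M-w\ge Qs+bs^2/8$ there. We fix $\eta$ so that, in addition, $5\eta\le M_*-W(s_0)$ and $2\eta\le-W(1-\ell)$. There is a time $t_0$, independent of $\kappa$, such that $|w-W|\le2\eta$ on $[0,1-\ell]$ for $t_0\le t\le t_1$. At such times $M-w\ge\eta$ on $[s_0,1-\ell]$. On $[1-\ell,1]$ we have $w\le M_*/8$ by (\ref{c3}), while $M\ge M_*/2$. Altogether, for some $c'>0$,
\begin{equation}
M-w\ge c'(Qs+s^2)\qquad\hbox{for }0\le s\le1,\ t_0\le t\le t_1 .\label{top}
\end{equation}

Now take any sequences $\kappa\to0$ and $t_\kappa\le t_1$. We claim that
\begin{equation}
Q(t_\kappa)\to0\quad\hbox{implies}\quad\max_{[0,1-\ell]}|w-\overline w|(\cdot,t_\kappa)\to0 .\label{shadow}
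\end{equation}
We may pass to subsequences. If $t_\kappa$ is bounded, the claim follows from the proof of part (i). If $t_\kappa\to\infty$, then $w(\cdot,t_\kappa+\cdot)$ converges to an inviscid solution $v$ on $(-\infty,0]$. By (\ref{Q}), both $Q$ and $\int_0^tQ^2$ tend to zero uniformly on $[0,t_\kappa]$. So (\ref{p}, \ref{top}) show that $v(\cdot,t)$ satisfies (\ref{class}) for every $t\le0$, with constants independent of $t$. Applying (\ref{cos}) from initial times that tend to $-\infty$, we get $v(\cdot,0)=W$. Since $\overline w(\cdot,t_\kappa)\to W$ as well, (\ref{shadow}) is proved.

It follows that $Q(t_1)$ stays away from zero, for otherwise both inequalities (\ref{boot}) would be strict at $t_1$ along a sequence. By (\ref{Q}, \ref{logQ}), $t_1\to\infty$ and $\int_0^{t_1}M=\log(1/\kappa)+O(1)$. On $[\sqrt{t_1},t_1-\sqrt{t_1}]$ we have $Q\le\eta e^{-c\sqrt{t_1}}$, so $M\to M_*$ uniformly there, by (\ref{shadow}). Therefore
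$$
t_1\sim\frac1{M_*}\log\frac1\kappa .
$$

It remains to see that $T_\nu-t_1$ is bounded. If it tended to infinity along a sequence, then (\ref{univ}) and compactness would produce from $w(\cdot,t_1+\cdot)$ an inviscid solution on $[0,\infty)$. By (\ref{top}) and the lower bound on $Q(t_1)$, its datum would satisfy $h\ge c''\alpha$ with $c''>0$. By (\ref{time}) such a solution has a finite life span. This contradiction completes the proof of Theorem 2.

\end{document}
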